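# The minimax dynamic regret of distributed online strongly convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Ravier, Tarokh and Zavlanos proved a dynamic regret bound $O(1+P_T+V_T)$ for distributed online optimization with one gradient and one message exchange per round. Here $P_T$ is the path length of the minimizers and $V_T$ is the variation of the local gradients. We remove $V_T$ at the same cost per round, and replace $P_T$ by a *windowed squared path length*. We then prove a matching lower bound against all randomized first-order algorithms. This determines the dimension-free minimax regret up to an absolute constant, for every connected graph, horizon and sequence of drift budgets, and every condition number $\kappa\ge2$. For example, with smoothness $L$, diameter $D$, initial distance $r$ and squared path length $S$, the minimax regret over long horizons is $\Theta(LDr^2+L\kappa D^2S)$.

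## 1. Setting and previous results

There are $n$ agents on a connected undirected graph of diameter $D$. If $n=1$, put $D=1$. In each round $t=0,\dots,T$, agent $i$ plays $x_{i,t}\in\mathbb R^d$, observes $\nabla f_{i,t}(x_{i,t})$, and then exchanges one message with each neighbour.

As in [1], each $f_{i,t}$ is $L$-smooth, meaning that its gradient is $L$-Lipschitz. The average $F_t=\frac1n\sum_i f_{i,t}$ is $\mu$-strongly convex, but the local losses need not be convex. We assume $\kappa=L/\mu\ge2$ throughout. With $x_t^*=\arg\min F_t$, the dynamic regret is
$$R_T=\frac1n\sum_{i=1}^n\sum_{t=0}^T\big(F_t(x_{i,t})-F_t(x_t^*)\big).$$
The paper [1] sums the local losses instead of averaging them, so its regret is $nR_T$.

The agents know a starting point $x^\circ$ and a prediction matrix $A$ with $\|A\|\le1$. Taking $A=I$ means no prediction. An instance *respects the budgets* $\delta_0,\dots,\delta_T$ if
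$$\|x_0^*-x^\circ\|\le\delta_0,\qquad \|x_t^*-Ax_{t-1}^*\|\le\delta_t\quad(t\ge1).$$
Our algorithm does not use the budgets, so in its guarantees they may be taken to be the actual drifts.

For $\mathbf v=(v_1,\dots,v_n)$, write $\bar v=\frac1n\sum_i v_i$ and $|\mathbf v|^2=\frac1n\sum_i\|v_i\|^2$. Let $\mathbf g_t(x)=(\nabla f_{i,t}(x))_i$ and $\nu_t=|\mathbf g_t(Ax_{t-1}^*)-\mathbf g_{t-1}(x_{t-1}^*)|$. Define
$$P_T=\sum_{t=1}^T\delta_t,\qquad S_T=\sum_{t=1}^T\delta_t^2,\qquad V_T=\sum_{t=1}^T\nu_t .$$

**Distributed upper bounds.** The strongest results I know of for smooth, strongly convex losses are the following. For general convex losses see [2, 3].

* The main theorem of [1] gives $O(1+P_T+V_T)$ with one exchange per round. It assumes that $\delta_t$, $\nu_t$ and $|\mathbf g_t(x_t^*)|$ are uniformly bounded. The authors give experiments suggesting that $V_T$ cannot in general be removed.
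* Later gradient-tracking methods [6, 7, 8] avoid bounded-gradient assumptions and work with squared increments. Their bounds still contain a gradient variation term.
* Dixit et al. [4] obtain $O((1+P_T)\log T)$, and Eshraghi and Liang [5] obtain $O(1+P_T)$. Both use order $\log t$ exchanges *within* round $t$. The result of [5] is for compact domains, bounded gradients and strongly convex local losses.

**One agent.** The bound $O(1+P_T)$ is due to [9]. Bounds $O(1+S_T)$ appear in [10, 11, 12], and [10] proves a lower bound $\Omega(S_T)$ without resolving the dependence on $\kappa$.

For drift at most $\bar\delta$ per round, online gradient descent has tracking error $O(\kappa\bar\delta)$. Madden, Becker and Dall'Anese [13] prove a lower bound $\Omega(\sqrt\kappa\,\bar\delta)$ for linear-span methods. They attain it with a method that keeps querying old losses.

## 2. New results

Cut time into windows of length $H$, square the path length in each window, and add:
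$$Q_m(H)=\sum_{k\ge0}\Big(\sum_{kH\le t<(k+1)H,\ t\le m}\delta_t\Big)^2 .$$
This is nondecreasing in $m$, and zero for $m<0$. Put
$$Q_m=Q_m(\lceil\kappa\rceil D),\qquad \Lambda_T=\sum_{m=T-D+1}^{T}Q_m .$$
Then $DQ_{T-D+1}\le\Lambda_T\le DQ_T$.

**Theorem 1 (upper bound).** There is a deterministic algorithm, using one gradient per agent and one exchange of two vectors per round, such that for all $T$,
$$R_T\le 4420\,L\Lambda_T=O\Big(LD\delta_0^2+LD\min\{P_T^2,\ \kappa D S_T\}\Big).$$
It uses $L$, $A$ and the graph, but not $\mu$, $T$ or the budgets. For all $i$ and $t$, it also satisfies
$$\|x_{i,t}-x_t^*\|\le\sqrt2\sum_{s\le t}\Big(1-\frac1{128\kappa D}\Big)^{t-s}\delta_s .\tag{1}$$

No boundedness assumption is needed. If $\delta_t\le\bar\delta$ as in [1], then $S_T\le\bar\delta P_T$, so $R_T=O(1+P_T)$. Two examples show the size of the gain.

* Take $n$ even, $A=I$ and $f_{i,t}(x)=\frac12x^2+(-1)^{i+t}x$. The bound of [1] is linear in $T$, and ours is constant.
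* If $\delta_t=t^{-1/2}$ for $t\ge1$, the bounds of [1, 4, 5] are at least of order $\sqrt T$. Ours is $O(\log T)$.

The lower bound covers a larger class of algorithms. In a *$q$-query algorithm*, each agent, after playing and before communicating, adaptively queries the value and gradient of its current loss at $q$ arbitrary points. Memory, message size, computation and shared randomness are unrestricted. The algorithm may know $T$, $\mu$, $L$, the graph and the budgets.

**Theorem 2 (lower bound).** Fix any connected graph and any $q\ge1$, with $q=1$ if $n=1$. Let $d\ge10^6qn\kappa^5D^4$, and let $A$ be orthogonal, for example $A=I$. For every $T$, all budgets $\delta_0,\dots,\delta_T$ and every $q$-query algorithm, there is a fixed instance respecting the budgets with
$$\mathbb E R_T\ge10^{-8}L\Lambda_T .$$
Every local loss in this instance is $L$-smooth and $\mu$-strongly convex.

Thus **the minimax regret is $\Theta(L\Lambda_T)$**. The required dimension depends on neither $T$ nor the budgets.

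**Corollary 3.** In the setting of Theorem 2, let $T\ge2\lceil\kappa\rceil D$. The following hold with absolute constants.

(a) Under the constraints $\delta_0\le r$ and $S_T\le S$, the minimax regret is $\Theta(LDr^2+L\kappa D^2S)$.

(b) Under the constraints $\delta_0\le r$, $P_T\le P$ and $\delta_t\le\bar\delta$ for $t\ge1$, where $P\le T\bar\delta$, it is $\Theta(LDr^2+LDP\min\{P,\kappa D\bar\delta\})$.

(c) Under the constraint $\delta_t\le\bar\delta$ for all $t\ge0$, the minimax value of $\mathbb E\max_{i,t}\|x_{i,t}-x_t^*\|$ is $\Theta(\kappa D\bar\delta)$.

To my knowledge, these lower bounds are new even for $n=1$. Part (c) shows that the accelerated rate of [13] is impossible with one query of the current loss per round. Also, a single learner with several queries per round can achieve regret $O(L(r^2+S))$ [10]. By part (a), this already fails for two agents.

Theorem 1 averages over a spanning tree. Theorem 4 below treats agents that communicate only through a gossip matrix.

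**Ideas used from elsewhere.** The algorithm is a blocked version of the gradient tracking method of [1]. Spreading communication over a block of rounds follows [14], and the virtual iterate in Section 4 follows [15]. The lower bound uses distant groups of nodes [16], random hidden directions [18], and smoothed maxima with a norm term [19]. A related obstruction to acceleration, for a static nonconvex class, appears in [20].

## 3. The algorithm

Let $\Pi=\frac1n\mathbf 1\mathbf 1^\top$. A *$(K,\varepsilon)$-averaging protocol* uses $K$ exchanges to map $\mathbf v$ to $M\mathbf v$, where
$$M\mathbf 1=M^\top\mathbf 1=\mathbf 1,\qquad\|M-\Pi\|\le\varepsilon .$$
The matrix $M$ acts on the agent index and may change between calls. In the following standard examples, $W$ is a doubly stochastic gossip matrix with $\sigma_W=\|W-\Pi\|<1$, as in [1].

1. **Tree.** Sum towards the root of a breadth-first tree, then broadcast the average. This gives $K=2D$ and $\varepsilon=0$.
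2. **Finite-time gossip** [17]. Write the minimal polynomial of $W$ as $(z-1)\chi(z)$. The columns of $\chi(W)\ne0$ are fixed by $W$, so $\chi(W)=\Pi\chi(W)=\chi(1)\Pi$. Thus $M=\chi(W)/\chi(1)$ gives $K\le n$ and $\varepsilon=0$.
3. **Plain gossip.** $M=W^K$ gives $\varepsilon=\sigma_W^K$. The same holds for time-varying matrices with $\|W_t-\Pi\|\le\sigma_W$.
4. **Chebyshev gossip** [16]. For symmetric $W$ and $\varepsilon\le\frac12$, one can take $K=O\big(\log(1/\varepsilon)/\sqrt{1-\sigma_W}\big)$.

Fix a protocol and set $\eta=1/(16KL)$. Phase $b\ge0$ consists of the rounds $bK,\dots,bK+K-1$. Initialize $z_{i,0}=x^\circ$ and $\mathbf y_{-1}=\mathbf G_{-1}=0$.

> **Algorithm.** During phase $b$, with $b'=\max\{b-1,0\}$, agent $i$ plays
> $$x_{i,t}=A^{t-b'K}z_{i,b'}$$
> and accumulates
> $$G_{i,b}=\sum_{t\text{ in phase }b}A^{(b+1)K-t}\,\nabla f_{i,t}(x_{i,t}).$$
> At the end of phase $b$, the agents set $\mathbf y_b=M\mathbf y_{b-1}+\mathbf G_b-\mathbf G_{b-1}$.
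>
> They use the $K$ exchanges of phase $b+1$ to compute $M\mathbf y_b$ and
> $$\mathbf z_{b+1}=M(A^K\mathbf z_b-\eta\mathbf y_b).$$

Both $\mathbf z_b$ and $M\mathbf y_{b-1}$ are available by the end of phase $b$, so one exchange per round suffices.

Since $M$ preserves averages, $\bar y_b=\bar G_b$ and $\bar z_{b+1}=A^K\bar z_b-\eta\bar G_b$. Put $\pi(t)=K\max\{\lfloor t/K\rfloor-1,0\}$, so that $0\le t-\pi(t)<2K$. Then
$$\bar x_t=A^tx^\circ-\eta\sum_{s<\pi(t)}A^{t-s}\,\frac1n\sum_i\nabla f_{i,s}(x_{i,s}).\tag{2}$$

**Theorem 4 (any averaging protocol).** Let $\mathbf h_t=\mathbf g_t(x_t^*)$, with $\mathbf h_t=0$ for $t<0$, and let $U_T=\sum_{t=0}^T|\mathbf h_t-\mathbf h_{t-K}|^2$. If $\varepsilon\le1/(6\kappa)$, then
$$R_T\le4224\,KL\,Q_T(\lceil\kappa\rceil K)+\frac{5\varepsilon^2}{\mu}U_T .$$

With protocol 2, the variation term vanishes and all communication consists of multiplications by $W$.

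Protocols 3 and 4 need only a bound on $\sigma_W$ as network information. Since $|\mathbf h_t-\mathbf h_{t-1}|\le\nu_t+L\delta_t$, Cauchy–Schwarz gives $U_T\le K^2\big(|\mathbf h_0|^2+\sum_{t\ge1}(\nu_t+L\delta_t)^2\big)$. Taking $\varepsilon=1/(6\kappa)$ yields
$$R_T=O\Big(KL\delta_0^2+\kappa K^2LS_T+\frac{K^2}{\kappa L}\Big(|\mathbf h_0|^2+\sum_{t=1}^T\nu_t^2\Big)\Big).$$
Under the assumptions of [1], this implies its bound $O(1+P_T+V_T)$. Increasing $K$ further makes the coefficient of the variation term exponentially small.

## 4. Proof of Theorem 1

**Lemma 5 (delayed gradient descent).** Let the $F_t$ be $L$-smooth and $\mu$-strongly convex, with minimizers respecting the budgets $\delta_t$. With $\eta$ and $\pi$ as above, suppose that
$$x_t=A^tx^\circ-\eta\sum_{s<\pi(t)}A^{t-s}g_s,\qquad g_s=\nabla F_s(x_s).$$
Define
$$\Delta_t=F_t(x_t)-F_t(x_t^*),\quad \rho=1-\frac1{64\kappa K},\quad \phi_t=\sum_{s\le t}\rho^{t-s}\delta_s,\quad \Gamma_m=\sum_{t\le m}\delta_t\phi_t .$$
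Then, for all $m\ge0$ and all integers $H\ge1$,
$$\|x_m-x_m^*\|\le\sqrt2\,\phi_m,\qquad \sum_{t\le m}\Delta_t\le16KL\,\Gamma_m,\qquad \Delta_m\le2L\Gamma_m,\tag{3}$$
$$\Gamma_m\le(2+64\kappa K/H)\,Q_m(H).\tag{4}$$

*Proof.* Put $\tau=2K$, so that $\eta=1/(8\tau L)$. Define an undelayed iterate and a memory term by
$$\zeta_0=x^\circ,\quad\zeta_{t+1}=A(\zeta_t-\eta g_t),\qquad X_0=0,\quad X_{t+1}=\Big(1-\frac1{2\tau}\Big)X_t+2\tau\eta^2\|g_t\|^2 .$$
We have $(1-\frac1{2\tau})^j\ge\frac12$ for $j\le\tau$, and $\|A\|\le1$. Cauchy–Schwarz therefore gives
$$\|x_t-\zeta_t\|^2\le\tau\eta^2\sum_{\pi(t)\le s<t}\|g_s\|^2\le X_t .\tag{5}$$
Let $a_t=\zeta_t-x_t^*$, and set
$$\Phi_t=\|a_t\|^2+X_t,\qquad\Phi_t^+=\|a_t-\eta g_t\|^2+X_{t+1},\qquad\Phi_{-1}^+=0 .$$

*Descent.* Smoothness and convexity give $\langle g_t,x_t-x_t^*\rangle\ge\Delta_t+\|g_t\|^2/(2L)$ [21, Theorem 2.1.5]. By (5) and Young's inequality,
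$$2\eta\langle g_t,x_t-\zeta_t\rangle\le4\tau\eta^2\|g_t\|^2+\frac{X_t}{4\tau}.$$
Expanding $\|a_t-\eta g_t\|^2$, we obtain
$$\Phi_t-\Phi_t^+\ge2\eta\Delta_t+\frac{X_t}{4\tau}+\eta\Big(\frac1L-(6\tau+1)\eta\Big)\|g_t\|^2\ge2\eta\Delta_t+\frac{X_t}{4\tau}.\tag{6}$$
Strong convexity and (5) give $\Phi_t\le4\Delta_t/\mu+3X_t$. Since $\frac32\eta\mu\le\frac1{4\tau}$, the right side of (6) is at least $\frac{\eta\mu}2\Phi_t$. Hence
$$\Phi_t^+\le(1-\eta\mu/2)\Phi_t\le\rho^2\Phi_t .$$

*Drift.* We have $\|a_0\|\le\delta_0$ and $\|a_{t+1}\|\le\|a_t-\eta g_t\|+\delta_{t+1}$. The triangle inequality in $\mathbb R^2$ gives
$$\sqrt{\Phi_t}\le\sqrt{\Phi_{t-1}^+}+\delta_t .\tag{7}$$
By induction, $\sqrt{\Phi_t}\le\phi_t$. By (5), $\|x_t-x_t^*\|^2\le2\Phi_t$. This proves the first bound in (3).

*Summation.* Inequality (7) implies $\Phi_t-\Phi_{t-1}^+\le2\delta_t\sqrt{\Phi_t}$. This is trivial if the left side is negative, and otherwise follows by factoring the difference of squares. Therefore
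$$\sum_{t\le m}(\Phi_t-\Phi_{t-1}^+)\le2\Gamma_m .$$
By (6), the left side is at least $2\eta\sum_{t\le m}\Delta_t$. It is also at least $\Phi_m$, and $\Delta_m\le\frac L2\|x_m-x_m^*\|^2\le L\Phi_m$. This proves the rest of (3).

*Windows.* Let $p_k$ be the sum of the $\delta_t$ with $t\le m$ in window $k$. Then
$$\Gamma_m\le\sum_kp_k^2+\sum_{h\ge1}\rho^{(h-1)H}\sum_kp_kp_{k+h}\le\Big(1+\frac1{1-\rho^H}\Big)Q_m(H).$$
Finally, $\rho^H\le(1+H(1-\rho))^{-1}$, which gives (4). ∎

*Proof of Theorem 1.* Use the tree protocol, so $K=2D$ and $M=\Pi$. All agents then play the same point, and by (2) this point satisfies the recursion of Lemma 5. The first bound in (3) is (1).

By (4), $\Gamma_m\le130\,Q_m$. Apply the second bound in (3) up to time $T-D$, and the third bound to the remaining rounds. With $\Gamma_m=0$ for $m<0$, we get
$$R_T\le32DL\,\Gamma_{T-D}+2L\sum_{m=T-D+1}^T\Gamma_m\le34L\sum_{m=T-D+1}^T\Gamma_m\le4420\,L\Lambda_T .$$
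The simplified bound follows from
$$Q_T(H)\le2\delta_0^2+2\min\{P_T^2,\ HS_T\}.\tag{8}$$
∎

## 5. Proof of Theorem 2

The minimizer will move in a direction hidden from the agents. One agent learns a small component of this direction. That information becomes useful only after it has crossed the network, and by then the losses have changed. A constant fraction of the accumulated drift thus stays hidden for order $\kappa D$ rounds. The adversary then raises the curvature from $\mu$ to $L$ for order $D$ rounds.

Replacing each loss $f_{i,t}(x)$ by $f_{i,t}(A^{-t}x)$ reduces the theorem to the case $A=I$, which we now assume. Set
$$\ell=\lceil D/2\rceil,\qquad J=\lceil\kappa/16\rceil,\qquad\beta=\frac{\kappa}{\kappa+16},\qquad\alpha=\sqrt{\frac{1-\beta}2},\qquad\lambda=\frac L4 .$$
Since $\kappa\ge2$,
$$J+1\le\kappa,\qquad\beta^J\ge\beta/e\ge\frac1{25},\qquad\alpha^2\ge\frac8{9\kappa}.\tag{9}$$

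Suppose $n\ge2$, and take two nodes at distance $D$. Every node is at distance at least $\ell$ from one of them. So there are a node $i_0$ and a set $B$ of at least $n/2$ nodes, each at distance at least $\ell$ from $i_0$. If $n=1$, let $i_0$ be the only node and let $B=\{i_0\}$.

In both cases the following holds.

> **Delay property.** The decision and the query points of an agent of $B$ in round $t$ do not depend on the losses $f_{i_0,s}$ with $s>t-\ell$.

For $n\ge2$, this is because information crosses one edge per round. For $n=1$, we have $\ell=q=1$, and the decision and the query point are chosen before any feedback from round $t$.

### 5.1 One epoch

**Lemma 6.** Let $\mathcal I$ be an interval of at most $(J+1)\ell$ rounds, and let $\mathcal I'$ consist of its last $\min\{\ell,|\mathcal I|\}$ rounds. Put
$$p_m=\sum_{t\in\mathcal I,\ t\le m}\delta_t,\qquad p=\sum_{t\in\mathcal I}\delta_t .$$
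There is a distribution over $L$-smooth, $\mu$-strongly convex local losses on $\mathcal I$ whose global minimizer starts from $0$ and moves by at most $\delta_t$ in round $t$, with the following property. For every deterministic $q$-query algorithm, started from any fixed state, with probability at least $\frac12$ both of these hold:

(i) the regret incurred in $\mathcal I$ is at least $\frac{L}{40000}\sum_{m\in\mathcal I'}p_m^2$;

(ii) in the last round, some agent is at distance at least $p/100$ from the minimizer.

*Proof.* The case $p=0$ is trivial, so assume $p>0$.

**Step 1: discard very small budgets.** Let $\delta_t'=\delta_t$ if $\delta_t\ge p/(2\kappa\ell^{3/2})$, and let $\delta_t'=0$ otherwise. Let $p'_m$ be the corresponding partial sums. Since $|\mathcal I|\le\kappa\ell$, we have $0\le p_m-p_m'\le p/(2\sqrt\ell)$. Also $p^2\le\sum_{m\in\mathcal I'}p_m^2$. The triangle inequality gives
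$$\sum_{m\in\mathcal I'}(p'_m)^2\ge\frac14\sum_{m\in\mathcal I'}p_m^2,\qquad p'_{\max\mathcal I}\ge\frac p2 .\tag{10}$$

**Step 2: the path of minimizers.** Cut $\mathcal I$ into $N\le J+1$ consecutive blocks of $\ell$ rounds, where only the first block may be shorter. The last block is $\mathcal I'$. Let $k(t)\in\{1,\dots,N\}$ be the block containing $t$.

Fix $N$ mutually orthogonal subspaces of dimension $d_0=\lfloor d/N\rfloor\ge d/(2\kappa)$. Draw independent uniformly random unit vectors $u_1,\dots,u_N$, one from each subspace. Define
$$v_N=u_N,\qquad v_k=\sqrt{1-\beta^2}\,u_k+\beta v_{k+1},\qquad w_k=\frac{v_k-v_{k+1}}{2\alpha}\qquad(k<N).$$
Both $v_k$ and $w_k$ are unit vectors, and they are combinations of $u_k,\dots,u_N$ with deterministic coefficients. They satisfy $\langle w_k,v_k\rangle=\alpha$ and $\langle w_k,v_{k+1}\rangle=-\alpha$.

With sums running over $s\in\mathcal I$, put
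$$\theta_t=\sum_{s\le t}\delta_s'v_{k(s)},\qquad r_t=\sum_{s\le t}\beta^{k(t)-k(s)}\delta_s',\qquad\gamma_t=\frac{\alpha r_t}2 .$$
The path $\theta_t$ respects the budgets, and $\|\theta_t\|\le p$. The numbers $r_t$ are deterministic, and (9) gives $p'_t/25\le r_t\le p$. For $k=k(t)$, the recursion for the $v_j$ gives
$$\theta_t-r_tv_k\in\operatorname{span}(u_1,\dots,u_{k-1}).\tag{11}$$
By Step 1 and (9),
$$\gamma_t=0\qquad\text{or}\qquad\gamma_t^2\ge\frac{p^2}{11250\,\kappa^3\ell^3}.\tag{12}$$

**Step 3: the losses.** For $k=k(t)<N$, define
$$\varphi_t(y)=\lambda\gamma_t\max\big\{0,\ \ 2\|y\|-4p,\ \ \langle w_k,y\rangle-\gamma_t\big\},$$
$$\psi_t(x)=\min_y\Big\{\varphi_t(y)+\frac\lambda2\|x-y\|^2\Big\}.$$
This is the Moreau envelope of a convex function. It is convex and $\lambda$-smooth, and $\nabla\psi_t(x)=\lambda(x-y)$ for the unique minimizing point $y$. That point is characterized by $\lambda(x-y)\in\partial\varphi_t(y)$.

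By (11), $\langle w_k,\theta_t\rangle=2\gamma_t$. At $y=\theta_t-\gamma_tw_k$ we have $\|y\|\le2p$, so the third term of the maximum, which equals zero, is active. Hence $\lambda\gamma_tw_k\in\partial\varphi_t(y)$, and
$$\nabla\psi_t(\theta_t)=\lambda\gamma_tw_k .$$
Let $c_t=\mu\theta_t+\lambda\gamma_tw_k$, and define
$$f_{i,t}(x)=\frac\mu2\|x\|^2+\mathbf 1_{\{i\in B\}}\frac n{|B|}\psi_t(x)-\mathbf 1_{\{i=i_0\}}\,n\langle c_t,x\rangle .$$
These functions are $\mu$-strongly convex, with smoothness at most $\mu+2\lambda\le L$. Their average has zero gradient at $\theta_t$.

The vector $c_t$ lies in $\operatorname{span}(u_1,\dots,u_k,v_{k+1})$. The choice of $\beta$ gives the key cancellation
$$\langle c_t,v_{k+1}\rangle=\mu\beta r_t-\lambda\gamma_t\alpha=r_t\Big(\mu\beta-\frac{L(1-\beta)}{16}\Big)=0 .\tag{13}$$
So $c_t$ is a combination of $u_1,\dots,u_k$ alone, with deterministic coefficients.

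In the last block, define instead
$$f_{i,t}(x)=\frac L2\|x\|^2-\mathbf 1_{\{i=i_0\}}\,nL\langle\theta_t,x\rangle .$$
There, $F_t(x)-F_t(\theta_t)=\frac L2\|x-\theta_t\|^2$.

**Step 4: an auxiliary run.** Delete the third term from the maximum defining $\varphi_t$. Call the resulting function $\hat\varphi_t$, and its envelope $\hat\psi_t$. Both are deterministic. Run the algorithm with $\hat\psi_t$ in place of $\psi_t$, leaving everything else unchanged.

In this auxiliary run, only the losses of $i_0$ are random. By (13), its losses in block $k$ depend only on $u_1,\dots,u_k$. By the delay property, all decisions and query points of agents of $B$ in block $k$ are functions of $u_1,\dots,u_{k-1}$.

Let $y$ be any function of $u_1,\dots,u_{k-1}$, and let $w$ be $v_k$ or $w_k$. Independence and symmetry give $\mathbb E[\langle w,y\rangle^2\mid y]\le\|y\|^2/d_0$. For $\gamma_t>0$, Markov's inequality and (12) give
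$$\Pr\big(\|y\|\le4p\ \text{ and }\ \langle w,y\rangle>\gamma_t\big)\le\frac{16p^2}{d_0\gamma_t^2}\le\frac{180000\,\kappa^3\ell^3}{d_0}.\tag{14}$$
We apply (14) in the auxiliary run to two kinds of points, for agents of $B$ and rounds with $\gamma_t>0$.

* For each query point $x$ in a block $k<N$, take $w=w_k$, and let $y$ be the minimizing point in the definition of $\hat\psi_t(x)$.
* For each decision in block $N$, take $w=v_N$, and let $y$ be that decision.

There are at most $qn\kappa\ell$ such events, and $d_0\ge5\cdot10^5qn\kappa^4\ell^4$. So with probability at least $\frac12$, none of them occurs. Assume this from now on.

**Step 5: the two runs coincide.** Consider a query point $x$ of the first kind and its minimizing point $y$. There are two possibilities. Either $\langle w_k,y\rangle\le\gamma_t$, or $\|y\|>4p$, in which case $2\|y\|-4p\ge\|y\|\ge\langle w_k,y\rangle$. In both cases $\varphi_t(y)=\hat\varphi_t(y)$.

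Since $\varphi_t\ge\hat\varphi_t$ everywhere, $y$ is also the minimizing point for $\psi_t(x)$. Hence $\psi_t$ and $\hat\psi_t$ have the same value and gradient at $x$. If $\gamma_t=0$, both functions vanish identically. Thus the true losses answer every query of the auxiliary run in the same way. By induction over the queries, the true run equals the auxiliary run.

**Step 6: the regret.** Let $i\in B$ and $t\in\mathcal I'$. By (11), $\langle v_N,\theta_t\rangle=r_t$. If $\|x_{i,t}-\theta_t\|<r_t/2$, then $\|x_{i,t}\|\le4p$ and $\langle v_N,x_{i,t}\rangle>r_t/2\ge\gamma_t>0$. This was excluded in Step 4. Therefore
$$\|x_{i,t}-\theta_t\|\ge r_t/2\ge p_t'/50 .$$
All regret terms are nonnegative, and $|B|\ge n/2$. So the regret in $\mathcal I$ is at least $\frac L4\sum_{t\in\mathcal I'}(p'_t/50)^2$. Both claims now follow from (10). ∎

### 5.2 Joining epochs

Cut $\{0,\dots,T\}$ into consecutive groups $C_1,\dots,C_{j_*}$ of $J\ell$ rounds, where only the first may be shorter. Define
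$$Y_j=\ell\Big(\sum_{t\in C_j}\delta_t\Big)^2\quad(j<j_*),\qquad Y_{j_*}=\sum_{m=T-\ell+1}^T\Big(\sum_{t\in C_{j_*},\ t\le m}\delta_t\Big)^2 .$$
A window has length $\lceil\kappa\rceil D\le32J\ell$, so it meets at most 33 groups. Cauchy–Schwarz and the nonnegativity of the budgets give
$$Q_m\le33\sum_j\Big(\sum_{t\in C_j,\ t\le m}\delta_t\Big)^2 .$$
Since $Q_m$ is nondecreasing and $D\le2\ell$,
$$\Lambda_T\le2\sum_{m=T-\ell+1}^TQ_m\le66\sum_jY_j .$$

For $j<j_*$, let $\mathcal I_j$ be $C_j$ together with the next $\ell$ rounds. Let $\mathcal I_{j_*}=C_{j_*}$. For the interval $\mathcal I_j$, the sum $\sum_{m\in\mathcal I'}p_m^2$ in Lemma 6 is at least $Y_j$. Intervals whose indices have the same parity are disjoint. Choose a parity that carries at least half of $\sum_jY_j$.

On each chosen interval, use an independent copy of the construction of Lemma 6, translated to start at the current minimizer $\theta$. Initially $\theta=x^\circ$. In all other rounds, give every agent the loss $\frac\mu2\|x-\theta\|^2$. Every resulting instance respects the budgets.

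Condition on the algorithm's random bits and on all earlier epochs. The algorithm is then deterministic and enters the next epoch in a fixed state, so Lemma 6 applies. Summing over the chosen epochs,
$$\mathbb ER_T\ge\frac12\cdot\frac L{40000}\cdot\frac12\sum_jY_j\ge\frac{L\Lambda_T}{160000\cdot66}\ge10^{-8}L\Lambda_T .$$
The random instance is independent of the algorithm's random bits. Hence some fixed instance satisfies the same bound. ∎

In these instances, the local gradients at the minimizer have norm at most $2nLp$, where $p$ is the total budget of the current epoch. So for bounded budgets they satisfy all the boundedness assumptions of [1], with constants independent of $T$.

## 6. Proof of Corollary 3

Write $H=\lceil\kappa\rceil D$. We use Theorems 1 and 2 together with $DQ_{T-D+1}\le\Lambda_T\le DQ_T$.

(a) The upper bound follows from (8). For the lower bound, take $\delta_0=r$, take $\delta_t=\sqrt{S/H}$ for $1\le t\le H$, and set the other budgets to zero. These rounds meet two windows, so $Q_{T-D+1}\ge r^2+HS/2$.

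(b) Apart from $\delta_0$, each window carries drift at most $\min\{P,H\bar\delta\}$. Hence $Q_T\le2r^2+2P\min\{P,H\bar\delta\}$.

For the lower bound, take $\delta_0=r$ and spend a total budget of $P/2$ at rate $\bar\delta$, starting in round 1. This finishes by round $\lceil T/2\rceil\le T-D+1$. If these rounds meet at most three windows, then $Q_{T-D+1}\ge r^2+P^2/12$. Otherwise at least half of the windows they meet carry drift exactly $H\bar\delta$, and $Q_{T-D+1}\ge r^2+H\bar\delta P/4$.

(c) The upper bound follows from (1). For the lower bound, condition on the algorithm's random bits and apply Lemma 6(ii) to the first $J\ell$ rounds. There $p=J\ell\bar\delta\ge\kappa D\bar\delta/32$. ∎

## 7. Proof of Theorem 4

We treat the disagreement between agents as additional drift in Lemma 5.

Let $b_T=\lfloor T/K\rfloor$. Put $e_b=|\mathbf z_b-\Pi\mathbf z_b|$, with $e_b=0$ for $b\le0$, and let $Z=K\sum_{b<b_T}e_b^2$. In phase $b$ we have $|\mathbf x_t-\Pi\mathbf x_t|\le e_{b-1}$.

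Let $\bar R=\sum_{t\le T}(F_t(\bar x_t)-F_t(x_t^*))$. Apply smoothness of $F_t$ at $\bar x_t$ and average over the agents. The linear terms cancel, so
$$R_T\le\bar R+LZ/2 .\tag{15}$$

**The average iterate.** Let $\xi_s=\frac1n\sum_i\nabla f_{i,s}(x_{i,s})-\nabla F_s(\bar x_s)$. In phase $b$, $\|\xi_s\|\le Le_{b-1}$. Define
$$\omega_t=\eta\sum_{s<\pi(t)}A^{t-s}\xi_s,\qquad\tilde x_t=\bar x_t+\omega_t,\qquad\tilde F_t(x)=F_t(x-\omega_t).$$
Then $\nabla\tilde F_t(\tilde x_t)=\nabla F_t(\bar x_t)$. By (2), $\tilde x_t$ satisfies the recursion of Lemma 5 for the functions $\tilde F_t$, and its regret on them is $\bar R$.

The minimizers $x_t^*+\omega_t$ respect the budgets $\delta_t+\|\omega_t-A\omega_{t-1}\|$, where $\omega_{-1}=0$. The added term vanishes unless $t=bK$ with $b\ge2$. In that case it is at most $\eta KLe_{b-3}=e_{b-3}/16$.

A window of length $H=\lceil\kappa\rceil K$ contains at most $2\kappa$ multiples of $K$. So the windowed squared path length of the enlarged budgets is at most $2Q_T(H)+\kappa Z/(64K)$. By (3), (4) and (15),
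$$R_T\le16\cdot66\,KL\Big(2Q_T(H)+\frac{\kappa Z}{64K}\Big)+\frac{LZ}2\le2112\,KL\,Q_T(H)+17\kappa LZ .\tag{16}$$

**The disagreement.** Let $e_b'=|\mathbf y_b-\Pi\mathbf y_b|$. The updates give
$$e_{b+1}\le\varepsilon(e_b+\eta e_b'),\qquad e_b'\le\varepsilon e_{b-1}'+|\mathbf G_b-\mathbf G_{b-1}| .$$
Take Euclidean norms over $0\le b\le b_T-2$, the range of all sums over $b$ below. Since $\varepsilon\le\frac12$,
$$Z\le16K\varepsilon^2\eta^2\sum_b|\mathbf G_b-\mathbf G_{b-1}|^2 .$$

Let $\mathbf G_b^*=\sum_{t\text{ in phase }b}A^{(b+1)K-t}\mathbf h_t$. By Cauchy–Schwarz, $\sum_b|\mathbf G_b^*-\mathbf G_{b-1}^*|^2\le KU_T$. Smoothness of the local losses and strong convexity of $F_t$ give
$$\sum_b|\mathbf G_b-\mathbf G_b^*|^2\le KL^2\sum_{t\le T}\frac1n\sum_i\|x_{i,t}-x_t^*\|^2\le2KL\kappa R_T .$$
Therefore $\sum_b|\mathbf G_b-\mathbf G_{b-1}|^2\le2KU_T+16KL\kappa R_T$, and
$$Z\le\varepsilon^2\Big(\frac{U_T}{8L^2}+\frac{\kappa R_T}L\Big).$$
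Substituting into (16),
$$R_T\le2112\,KL\,Q_T(H)+\frac{17\varepsilon^2}{8\mu}U_T+17\varepsilon^2\kappa^2R_T .$$
Since $17\varepsilon^2\kappa^2\le17/36<\frac12$, the theorem follows. ∎

## 8. Scope

As in [1], the results concern unconstrained problems with exact gradients. The lower bound assumes first-order access to the current loss, an orthogonal prediction matrix, and dimension polynomial in $q$, $n$ and $\kappa$. Smaller regret may be possible in low dimension, for strictly contractive $A$, or when old losses can be queried again. The numerical constants are not optimized.

## References

1. Y. Zhang, R. J. Ravier, V. Tarokh, M. M. Zavlanos. Distributed online convex optimization with improved dynamic regret. arXiv:1911.05127.
2. S. Shahrampour, A. Jadbabaie. Distributed online optimization in dynamic environments using mirror descent. arXiv:1609.02845.
3. Y. Wan. Black-box reductions for decentralized online convex optimization in changing environments. COLT 2025.
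4. R. Dixit, A. S. Bedi, K. Rajawat, A. Koppel. Distributed online learning over time-varying graphs via proximal gradient descent. CDC 2019.
5. N. Eshraghi, B. Liang. Improving dynamic regret in distributed online mirror descent using primal and dual information. arXiv:2112.03504.
6. G. Carnevale, F. Farina, I. Notarnicola, G. Notarstefano. GTAdam: gradient tracking with adaptive momentum for distributed online optimization. IEEE Trans. Control Netw. Syst., 2023.
7. S. D. Sharma, K. Rajawat. Optimized gradient tracking for decentralized online learning. IEEE Trans. Signal Process., 2024.
8. X. Shi, X. Yuan, L. Zhu, G. Wen. A hybrid stochastic gradient tracking method for distributed online optimization over time-varying directed networks. arXiv:2508.20645.
9. A. Mokhtari, S. Shahrampour, A. Jadbabaie, A. Ribeiro. Online optimization in dynamic environments: improved regret rates for strongly convex problems. arXiv:1603.04954.
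10. L. Zhang, T. Yang, J. Yi, R. Jin, Z.-H. Zhou. Improved dynamic regret for non-degenerate functions. arXiv:1608.03933.
11. T.-J. Chang, S. Shahrampour. Unconstrained online optimization: dynamic regret analysis of strongly convex and smooth problems. arXiv:2006.03912.
12. P. Zhao, L. Zhang. Improved analysis for dynamic regret of strongly convex and smooth functions. arXiv:2006.05876.
13. L. Madden, S. Becker, E. Dall'Anese. Bounds for the tracking error of first-order online optimization methods. arXiv:2003.02400.
14. Y. Wan, T. Wei, M. Song, L. Zhang. Nearly optimal regret for decentralized online convex optimization. COLT 2024.
15. S. U. Stich, S. P. Karimireddy. The error-feedback framework: SGD with delayed gradients. JMLR, 2020.
16. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML 2017.
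17. S. Sundaram, C. N. Hadjicostis. Finite-time distributed consensus in graphs with time-invariant topologies. ACC 2007.
18. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS 2016.
19. J. Diakonikolas, C. Guzmán. Lower bounds for parallel and randomized convex optimization. COLT 2019.
20. C. Guille-Escuret, B. Goujaud, A. Ibrahim, I. Mitliagkas. Gradient descent is optimal under lower restricted secant inequality and upper error bound. NeurIPS 2022.
21. Y. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.
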